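\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Reff}{R_{\mathrm{eff}}}

\title[Collisions on random combs]{A short proof of the phase transition for collisions on random combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study independent simple random walks on the comb $\Comb(\Z,H)$ whose tooth lengths are i.i.d.\ with $\bP(H_0>t)\sim Ct^{-\gamma}$. De Ambroggio, Ng, Nitzschner and Scali recently proved that two walks almost surely meet infinitely often if $\gamma>1/3$, and finitely often if $\gamma<1/3$. We give a short, self-contained proof, based on a last-collision decomposition and two elementary bounds on the resolvent. The proof also shows that the walks meet infinitely often when $\gamma=1/3$, as these authors conjectured. The same two bounds yield their results on regularly growing combs and on triple collisions.
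\end{abstract}
\maketitle

\section{Introduction}

This article is about whether independent simple random walks on a comb keep meeting forever. For a profile $H=(H_x)_{x\in\Z}\in[0,\infty)^{\Z}$, the graph $\Comb(\Z,H)$ is the tree on
\[
V=\{(x,h)\in\Z\times\N_0 : h\le H_x\}
\]
in which $(x,0)$ is joined to $(x+1,0)$, and $(x,h)$ is joined to $(x,h+1)$ whenever both belong to $V$. The vertices of height zero form the \emph{backbone}, and those with first coordinate $x$ form the \emph{tooth} at $x$. The comb has the \emph{infinite} (resp.\ \emph{finite}) \emph{collision property} if two independent discrete-time simple random walks started at the origin almost surely occupy the same vertex at infinitely (resp.\ finitely) many times. The \emph{triple} collision properties are defined in the same way with three walks. \medskip

Krishnapur and Peres~\cite{KP} discovered that the comb with infinite teeth has the finite collision property, although it is recurrent. Finite teeth were then considered in~\cite{CWZ,BPS,CC}, triple collisions in~\cite{CC,CD}, and planar base graphs in~\cite{DNS}. Barlow, Peres and Sousi~\cite[Section~6]{BPS} asked what happens when the tooth lengths are i.i.d.\ under a probability measure $\bP$. If they have finite mean, then even three walks meet infinitely often~\cite{CC}. Suppose instead that, for some $C>0$,
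\begin{equation}\label{eq:tail}
\bP(H_0>t)\sim Ct^{-\gamma}\quad\text{as }t\to\infty,\qquad \gamma\in(0,1].
\end{equation}
Koops~\cite{Koops} proved the finite collision property for $\gamma<1/3$. The main theorem of De Ambroggio, Ng, Nitzschner and Scali~\cite[Theorem~4.1]{DNNS} identifies $1/3$ as the threshold, by establishing the infinite collision property for $\gamma>1/3$. They conjecture that this property also holds at $\gamma=1/3$. Our purpose is to give a simple proof of their theorem, which includes the critical case. Theorem~\ref{thm:random} implies that
\begin{equation}\label{eq:main}
\begin{minipage}{0.8\textwidth}
under~\eqref{eq:tail}, $\Comb(\Z,H)$ has $\bP$-a.s.\ the infinite collision property if $\gamma\ge1/3$, and the finite collision property if $\gamma<1/3$.
\end{minipage}
\end{equation}
Each half needs only a one-sided bound on the tail, and in the first half independence can be replaced by stationarity.

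Our estimates also give short proofs of the other two results of~\cite{DNNS}. Theorem~\ref{thm:regular} states that
\begin{equation}\label{eq:main-regular}
\begin{minipage}{0.8\textwidth}
the comb with $H_x=|x|\log^\gamma(|x|\vee1)$, $\gamma>0$, has the infinite collision property if $\gamma\le2$, and the finite collision property if $\gamma>2$
\end{minipage}
\end{equation}
(the cases $\gamma\le1$ and $\gamma>2$ are due to Chen and Chen~\cite{CC}), and Theorem~\ref{thm:triple} states that
\begin{equation}\label{eq:main-triple}
\begin{minipage}{0.8\textwidth}
under~\eqref{eq:tail}, $\Comb(\Z,H)$ has $\bP$-a.s.\ the finite triple collision property.
\end{minipage}
\end{equation}

Let us describe the proof of~\eqref{eq:main} and where its ideas come from. In~\cite{DNNS}, infinitely many collisions are produced by a second moment argument for the collisions on the backbone. This requires upper and lower heat kernel bounds that are uniform over large regions, and these in turn require large deviation estimates for local times and exit times. We also count collisions on the backbone, but we show that it suffices for their \emph{expected} number to be infinite. For this we adapt the last-collision and mass transport argument of Hutchcroft and Peres~\cite{HP}; see also Halberstam and Hutchcroft~\cite[Proposition~3.1]{HH}. The theorem of~\cite{HP} does not apply, since rooting the comb in a unimodular way requires $\bE[H_0]<\infty$. However, one can transport mass along the backbone alone and then reach the teeth by a deterministic argument. The divergence of the expectation follows from one test function in the variational bound for the resolvent.

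For the finite collision property we use the idea of~\cite{KP,BPS} that a collision at height $h$ brings about order $h$ further ones on average. We implement it by giving such a collision the weight $1/(1+h)$. The expected total weight is then bounded using only the total mass of the resolvent, its monotonicity and its behaviour over short distances. Generating functions were used on random combs by Durhuus, Jonsson and Wheater~\cite{DJW} to compute the spectral dimension, and our bounds are in the spirit of the volume and resistance estimates of~\cite{BCK}. We neither need nor recover the sharp heat kernel estimates of~\cite{DNNS}. \medskip

Section~\ref{sec:notation} contains the notation and the resolvent bounds, and Section~\ref{sec:random} completes the proof of~\eqref{eq:main}. The further results~\eqref{eq:main-regular} and~\eqref{eq:main-triple} are proved in Sections~\ref{sec:regular} and~\ref{sec:triple}. \medskip

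The letters $c$ and $C$ stand for positive finite constants whose values may vary between occurrences. They are universal in Section~\ref{sec:notation}. Later they may depend on $\gamma$ and on the law of $H_0$.

\section{Notation and basic estimates}\label{sec:notation}

In this section the profile $H$ is fixed and arbitrary. The comb is then a recurrent tree with degrees at most $3$, and $d$ denotes its graph distance. We identify $x\in\Z$ with $(x,0)$, write $h(v)$ for the height of $v\in V$, and set $\llbracket a,b\rrbracket=[a,b]\cap\Z$. For $I\subseteq\Z$ and $r\in[0,\infty]$, let
\[
\Vol(I,r)\coloneqq|\{(x,h)\in V: x\in I,\ h\le r\}|=\sum_{x\in I}\big(1+\lfloor H_x\wedge r\rfloor\big).
\]

We write $P_u$ for the law of the simple random walk $X$ started at $u$, and $P_{u,v}$ for the law of two independent walks $X^1,X^2$ started at $u$ and $v$. With $\tau_B=\inf\{k\ge0:X_k\in B\}$, put
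\[
p_k^B(u,v)\coloneqq P_u(X_k=v,\ k<\tau_{B^c})/\deg(v),\qquad p_k\coloneqq p_k^V.
\]
These kernels are symmetric. If $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(V,\deg)$, the Markov property gives $p^B_{k+m}(u,v)=\langle p_k^B(u,\cdot),p_m^B(v,\cdot)\rangle$. Since the comb is recurrent and bipartite, the usual relation between Green's function and effective resistance (see~\cite[Chapter~2]{LP}) reads
\begin{equation}\label{eq:resistance}
\sum_{k\ge0}p_{2k}^B(u,u)=\sum_{k\ge0}p_k^B(u,u)=\Reff(u,B^c),\qquad u\in B\subsetneq V.
\end{equation}
Finally, the walk inside a tooth is a folded walk on $\Z$. If $X_0=(x,h)$ and $S$ is a simple random walk on $\Z$ with $S_0=h$, we may take
\begin{equation}\label{eq:fold}
h(X_k)=S_k\wedge(2\lfloor H_x\rfloor-S_k)\qquad\text{for }k\le\tau_x.
\end{equation}

\subsection{Bounds on the resolvent}
For an integer $n\ge2$, let $\lambda=1-1/n$ and
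\[
g_n(u,v)\coloneqq\sum_{k\ge0}\lambda^kp_k(u,v).
\]
As $\sum_k\lambda^k=n$ and $\lambda^n\ge1/4$, we have
\begin{equation}\label{eq:mass}
\sum_{v\in V}g_n(u,v)\le n\qquad\text{and}\qquad\sum_{k<2n}p_k(u,v)\le16\,g_n(u,v).
\end{equation}

\begin{lem}\label{lem:basic}
Let $u,v\in V$ and $n\ge2$.
\begin{enumerate}
\item[(a)] $g_n(u,u)\le d(u,v)+g_n(u,v)$.
\item[(b)] If $v'$ lies on the path from $u$ to $v$, then $g_n(u,v)\le g_n(u,v')$.
\item[(c)] If $z\in\Z$ and $v=(x,h)$ with $h\le\sqrt n$, then $g_n(z,v)\ge c\,g_n(z,x)$.
\item[(d)] If $k\ge n$, then $p_k(u,v)\le Cn^{-1}\sqrt{g_n(u,u)g_n(v,v)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $u\ne v$ and split the visits to $u$ at time $\tau_v$. By~\eqref{eq:resistance}, those before $\tau_v$ contribute at most $\Reff(u,v)=d(u,v)$. Those after it contribute at most $g_n(v,u)$.

A walk from $v$ to $u$ must pass through $v'$, so $g_n(v,u)=E_v[\lambda^{\tau_{v'}}]\,g_n(v',u)$. This gives (b). It also gives (c), since $P_v(\tau_x\le n)\ge P(S_n-S_0\le-\sqrt n)\ge c$ by~\eqref{eq:fold} and the central limit theorem.

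The transition operator is a contraction, so $p_{2i}(u,u)=\|p_i(u,\cdot)\|^2$ is non-increasing in $i$. Hence~\eqref{eq:mass} yields $\|p_i(u,\cdot)\|^2\le32\,g_n(u,u)/n$ for $i\ge\lfloor n/2\rfloor$. Now (d) follows from the Cauchy--Schwarz inequality applied to $p_k(u,v)=\langle p_{\lfloor k/2\rfloor}(u,\cdot),p_{\lceil k/2\rceil}(v,\cdot)\rangle$.
\end{proof}

The next two lemmas compare the resolvent with the width $\ell$ at which a rectangle of height $\sqrt n$ contains about $n/\ell$ vertices.

\begin{lem}\label{lem:lower}
For all $n\ge2$ and $\ell\in\N$,
\[
\frac1{g_n(0,0)}\le\frac2\ell+\frac4n\Vol(\llbracket-\ell,\ell\rrbracket,\sqrt n).
\]
\end{lem}

\begin{proof}
Let $T$ be the transition operator. The inner product $Q(f,f')=\langle f,f'-\lambda Tf'\rangle$ satisfies $Q(f,g_n(0,\cdot))=f(0)$. If $f(0)=1$, the Cauchy--Schwarz inequality therefore gives
\[
\frac1{g_n(0,0)}\le Q(f,f)=\lambda\sum_{\text{edges }\{u,v\}}(f(u)-f(v))^2+\frac1n\sum_{v}f(v)^2\deg(v).
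\]
Take $f(x,h)=(1-|x|/\ell)_+(1-h/\sqrt n)_+$. The backbone edges contribute at most $2/\ell$. Each vertex in the support of $f$ contributes at most $1/n$ through the edge above it, and at most $3/n$ through the last term.
\end{proof}

For integers $n\ge3$ and $1\le\ell\le n$, we call a site $z\in\Z$ \emph{$(n,\ell)$-good} if
\begin{equation}\label{eq:good}
\Vol(I,\sqrt n)\ge n/\ell\quad\text{for every interval }I\subseteq\llbracket z-4n,z+4n\rrbracket\text{ with }|I|=\ell.
\end{equation}

\begin{lem}\label{lem:upper}
Let $z$ be $(n,\ell)$-good and let $|x-z|\le2n$. Then
\begin{equation}\label{eq:grid}
\sum_{|i|\le2n/\ell}g_n(x,x+i\ell)\le C\ell.
\end{equation}
Moreover, for $k\ge n$ and $(x,h)\in V$,
\begin{equation}\label{eq:upper}
\sum_{y\in\llbracket z-2n,z+2n\rrbracket}g_n(z,y)\le C\ell^2\qquad\text{and}\qquad p_k(z,(x,h))\le\frac{C\sqrt{\ell(\ell+h)}}n.
\end{equation}
\end{lem}

\begin{proof}
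Let $1\le i\le2n/\ell$. At least $n/\ell$ vertices of height at most $\sqrt n$ lie over the interval $(x+(i-1)\ell,x+i\ell]$. By Lemma~\ref{lem:basic}(b),(c), each such vertex $v$ satisfies $g_n(x,v)\ge c\,g_n(x,x+i\ell)$. The same holds to the left of $x$, so~\eqref{eq:mass} gives
\[
n\ge\frac{cn}\ell\sum_{1\le|i|\le2n/\ell}g_n(x,x+i\ell).
\]
Together with $g_n(x,x)\le\ell+g_n(x,x+\ell)$, this proves~\eqref{eq:grid}. The first bound in~\eqref{eq:upper} follows by Lemma~\ref{lem:basic}(b). For $v=(x,h)$, parts (a) and (b) of that lemma give $g_n(v,v)\le h+g_n(x,x)\le h+C\ell$, and part (d) gives the second bound.
\end{proof}

\subsection{Weighted collision counts}
Consider $j\in\{2,3\}$ independent walks and a weight $w:V\to[0,\infty)$. If all the walks start at $u$, the expected total weight of their $j$-fold collisions from time $m$ onwards is
\begin{equation}\label{eq:Phi}
\Phi_m(u)\coloneqq\sum_{k\ge m}\sum_{v\in V}w(v)P_u(X_k=v)^j.
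\end{equation}
We write $\Phi=\Phi_0$. Replacing $P_u(X_k=v)$ by $p_k(u,v)$ changes these sums by a factor of at most $3^j$. Let $\Col_m$ be the event that all $j$ walks meet at some time $k\ge m$. The strong Markov property at the first such time gives
\begin{equation}\label{eq:sandwich}
P_{0,\dots,0}(\Col_m)\,\inf_V\Phi\ \le\ \Phi_m(0)\ \le\ P_{0,\dots,0}(\Col_m)\,\sup_V\Phi.
\end{equation}
Letting $m\to\infty$, we see that
\begin{equation}\label{eq:criterion}
\begin{minipage}{0.8\textwidth}
if $\inf_V\Phi>0$ and $\Phi(0)<\infty$, then $j$ walks started at the origin almost surely have only finitely many $j$-fold collisions.
\end{minipage}
\end{equation}

\section{Phase transition for two walks on random combs}\label{sec:random}

We now prove the following result, which contains~\eqref{eq:main}.

\begin{thm}\label{thm:random}
Let $H=(H_x)_{x\in\Z}$ be a random profile.
\begin{enumerate}
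\item If $H$ is stationary and $\bP(H_0>t)\le Ct^{-1/3}$ for all $t\ge1$, then $\Comb(\Z,H)$ has the infinite collision property $\bP$-a.s.
\item If $H$ is i.i.d.\ and $\bP(H_0>t)\ge ct^{-\gamma}$ for some $\gamma\in(0,1/3)$ and all $t\ge1$, then $\Comb(\Z,H)$ has the finite collision property $\bP$-a.s.
\end{enumerate}
\end{thm}

\subsection{Infinitely many collisions}
Define
\[
e(v)\coloneqq P_{v,v}(X^1_k\ne X^2_k\text{ for all }k\ge1),\qquad A\coloneqq\sum_{k\ge0}\sum_{x\in\Z}p_k(0,x)^2.
\]
Up to a bounded factor, $A$ is the expected number of collisions on the backbone. As in~\cite{HP}, summing over the time and place of the last collision gives
\begin{equation}\label{eq:last}
P_{0,0}(\text{finitely many collisions})=\sum_{k\ge0}\sum_{v\in V}P_0(X_k=v)^2e(v).
\end{equation}
We need two facts that hold for every profile.

\begin{lem}\label{lem:escape}
If $e(0)=0$, then $e(v)=0$ for all $v\in V$.
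\end{lem}

\begin{proof}
Suppose that $e(v)>0$. Then $v$ has distinct neighbours $a,b$ such that walks started at $a$ and $b$ have a positive probability of never meeting. After exchanging $a$ and $b$ if necessary, there is a self-avoiding path $v_0,\dots,v_m$, with $m\ge2$, whose first three vertices are on the backbone and whose last three are $a,v,b$. Two walks started at $0$ can step to $\{-1,1\}$, move in parallel along the backbone to $\{v_0,v_2\}$, and then pass through $\{v_1,v_3\},\{v_2,v_4\},\dots$ to $\{a,b\}$. They do not meet on the way, so $e(0)>0$.
\end{proof}

\begin{lem}\label{lem:cube}
If $A<\infty$, then $g_n(0,0)=o(n^{1/3})$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $a_k=(\sum_{x\in\Z}p_k(0,x)^2)^{1/2}\le1$. By Lemma~\ref{lem:basic}(a) and the triangle inequality in $\ell^2(\Z)$,
\[
\frac13g_n(0,0)^3\le\sum_{x\ge0}\big(g_n(0,0)-x\big)_+^2\le\sum_{x\in\Z}g_n(0,x)^2\le\Big(\sum_{k\ge0}\lambda^ka_k\Big)^2.
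\]
For every $m$, the Cauchy--Schwarz inequality gives $\sum_k\lambda^ka_k\le m+(n\sum_{k\ge m}a_k^2)^{1/2}$. Since $\sum_ka_k^2=A<\infty$, the right-hand side of the display is $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}-(1)]
The tail bound implies $\bE[1+H_0\wedge\sqrt n]\le Cn^{1/3}$. Hence Lemma~\ref{lem:lower} with $\ell=\lceil n^{1/3}\rceil$ gives
\[
\bE\big[n^{1/3}/g_n(0,0)\big]\le C\qquad\text{for all }n\ge2.
\]
By Fatou's lemma, $\liminf_n n^{1/3}/g_n(0,0)$ is $\bP$-a.s.\ finite. So $A=\infty$ $\bP$-a.s., by Lemma~\ref{lem:cube}.

Now keep only the backbone vertices in~\eqref{eq:last} and take expectations. By stationarity and the symmetry of $p_k$,
\[
1\ge\sum_{k\ge0}\sum_{x\in\Z}\bE\big[p_k(0,x)^2e(x)\big]=\sum_{k\ge0}\sum_{x\in\Z}\bE\big[p_k(-x,0)^2e(0)\big]=\bE[A\,e(0)].
\]
Thus $e(0)=0$ $\bP$-a.s. By Lemma~\ref{lem:escape}, the right-hand side of~\eqref{eq:last} vanishes $\bP$-a.s.
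\end{proof}

\subsection{Finitely many collisions}
We apply~\eqref{eq:criterion} with $j=2$ and $w(v)=1/(1+h(v))$. The following estimates again hold for every profile.

\begin{prop}\label{prop:block}
For this weight, $\inf_V\Phi\ge1/4$. Moreover, if $z$ is $(n,\ell)$-good, then
\begin{equation}\label{eq:block}
\sum_{k=n}^{2n-1}\sum_{v\in V}\frac{p_k(z,v)^2}{1+h(v)}\le C\Big(\frac{\ell^3\log n}n+\frac1{\log^2n}\Big).
\end{equation}
\end{prop}

\begin{proof}
On the backbone, the term $k=0$ gives $\Phi\ge1$. For $v=(x,h)$ with $h\ge1$, let $B=\{(x,i)\in V:0<i<2h\}$. Since $w\ge1/(2h)$ on $B$, it follows from~\eqref{eq:resistance} that
\[
\Phi(v)\ge\frac1{2h}\sum_{k\ge0}\|p_k^B(v,\cdot)\|^2=\frac{\Reff(v,B^c)}{2h}\ge\frac14.
\]

In~\eqref{eq:block}, only vertices $(x,h)$ with $|x-z|\le2n$ contribute. Let $K=\ell\log^2n$. By~\eqref{eq:upper}, the heights above $K$ contribute at most
\[
\frac1K\sum_{k=n}^{2n-1}p_{2k}(z,z)\le\frac{C\ell}K=\frac C{\log^2n}.
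\]
For each fixed height $h$, the bounds~\eqref{eq:mass} and~\eqref{eq:upper} and Lemma~\ref{lem:basic}(b) give
\[
\sum_{k<2n}\ \sum_{v:\,h(v)=h}p_k(z,v)\le16\sum_{|x-z|\le2n}g_n(z,x)\le C\ell^2.
\]
Bounding the other factor $p_k(z,v)$ by~\eqref{eq:upper}, we find that the heights up to $K$ contribute at most
\[
\frac{C\ell^3}n\sum_{0\le h\le K}\frac{1+\sqrt{h/\ell}}{1+h}\le\frac{C\ell^3}n\Big(\log(2+K)+\sqrt{K/\ell}\Big)\le\frac{C\ell^3\log n}n.\qedhere
\]
\end{proof}

To check~\eqref{eq:good} we use Chernoff's inequality: if $Y$ has mean $\mu$ and is a sum of independent random variables with values in $[0,b]$, then
\begin{equation}\label{eq:chernoff}
\bP\big(Y\notin[\mu/2,2\mu]\big)\le2e^{-\mu/(8b)}.
\end{equation}

\begin{lem}\label{lem:env}
Let $H$ be i.i.d.\ with $\bP(H_0>t)\ge ct^{-\gamma}$ for all $t\ge1$, where $\gamma\in(0,1)$, and let $(1+\gamma)/4<\beta<1/2$. Then $\bP$-a.s.\ the origin is $(n,\lceil n^\beta\rceil)$-good for all large $n$.
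\end{lem}

\begin{proof}
In an interval of $\lceil n^\beta\rceil$ sites, the number of teeth longer than $\sqrt n$ is binomial with mean at least $cn^{\beta-\gamma/2}$, and $\beta-\gamma/2>1/2-\beta>0$. Apply~\eqref{eq:chernoff}, a union bound and the Borel--Cantelli lemma. Almost surely, for all large $n$, every such interval $I\subseteq\llbracket-4n,4n\rrbracket$ carries at least $n^{1/2-\beta}$ of these teeth, and so $\Vol(I,\sqrt n)\ge n^{1-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}-(2)]
As $\gamma<1/3$, we can take $\beta<1/3$ in Lemma~\ref{lem:env}. For $z=0$, $n=2^i$ and all large $i$, the sum in~\eqref{eq:block} is then at most $C(i\,2^{(3\beta-1)i}+i^{-2})$. This is summable in $i$. Hence $\Phi(0)<\infty$ $\bP$-a.s., and~\eqref{eq:criterion} applies.
\end{proof}

\begin{obs}
Under~\eqref{eq:tail} with $\gamma<1$, a rectangle of width $\ell$ and height $\sqrt n$ has expected volume of order $\ell n^{(1-\gamma)/2}$. This equals $n/\ell$ when $\ell=n^{(1+\gamma)/4}$. Both halves of the proof compare $\ell^3$ with $n$, which explains the threshold $\gamma=1/3$.
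\end{obs}

\section{Phase transition for two walks on regularly growing combs}\label{sec:regular}

In this section $H_x=|x|\log^\gamma(|x|\vee1)$ with $\gamma>0$. We reprove~\cite[Theorem~3.1]{DNNS}.

\begin{thm}\label{thm:regular}
This comb has the infinite collision property if $\gamma\le2$, and the finite collision property if $\gamma>2$.
\end{thm}

Stationarity is no longer available. In its place we use the upper bound in~\eqref{eq:sandwich} and the zero-one law~\cite[Proposition~2.1]{BPS}: on a connected recurrent graph, two independent walks collide infinitely often with probability $0$ or $1$.

\subsection{Bounds on the weighted count}
Let $\ell_n=\lceil(12\cdot4^\gamma n/\log^\gamma n)^{1/3}\rceil$, with $n$ large. Any interval of $\ell_n$ sites contains at least $\ell_n/3$ sites with $|x|\ge\ell_n/4\ge n^{1/4}$, and these satisfy $H_x\wedge\sqrt n\ge4^{-1-\gamma}\ell_n\log^\gamma n$. Thus \emph{every} $z\in\Z$ is $(n,\ell_n)$-good. Summing~\eqref{eq:block} over dyadic $n$, we get
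\begin{equation}\label{eq:regular}
\sup_{z\in\Z}\sum_{k<2^N}\sum_{v\in V}\frac{p_k(z,v)^2}{1+h(v)}\le C\Lambda(N),\qquad\text{where }\Lambda(N)\coloneqq\sum_{i=1}^Ni^{1-\gamma},\quad N\in\N.
\end{equation}
Let $B_N=\{v\in V:d(0,v)\le2^N\}$. We write $\Phi^N$ for the function $\Phi$ with $j=2$ and the weight $w(v)=\mathbf 1_{B_N}(v)/(1+h(v))$.

\begin{lem}\label{lem:reg-lower}
For all $N\ge2$, we have $\Phi^N(0)\ge c\Lambda(N)$.
\end{lem}

\begin{proof}
Fix $2\le i\le N$. Take $\ell=2^{i+3}$ and $n=2\ell\,\Vol(\llbracket-\ell,\ell\rrbracket,\infty)\le C8^ii^\gamma$. Lemma~\ref{lem:lower} gives $g_n(0,0)\ge2^{i+1}$, so $g_n(0,\cdot)\ge2^i$ on $B_i$ by Lemma~\ref{lem:basic}(a). By the Cauchy--Schwarz inequality,
\[
\sum_{k\ge0}p_k(0,v)^2\ge g_n(0,v)^2/n\ge c\,2^{-i}i^{-\gamma},\qquad v\in B_i.
\]
The set $B_i\setminus B_{i-1}$ contains all $(x,h)$ with $2^{i-1}<x\le3\cdot2^{i-2}$ and $0\le h\le2^{i-2}$, so its total weight is at least $c\,i2^i$. Summing over $i$ proves the claim.
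\end{proof}

\begin{lem}\label{lem:reg-upper}
For all large $N$, we have $\sup_V\Phi^N\le C\Lambda(N)$.
\end{lem}

\begin{proof}
First let $z\in\Z$. By~\eqref{eq:regular}, the times $k<2^{6N}$ contribute at most $C\Lambda(6N)\le C\Lambda(N)$ to $\Phi^N(z)$. For $k\ge2^{6N}$ and $v\in B_N$, the bound~\eqref{eq:upper} with $n=k$ gives $p_k(z,v)^2\le Ck^{-4/3}$. As $|B_N|\le C4^N$, these times contribute at most $C$.

Next let $u=(z,h_0)$ with $h_0\ge1$, and put $q_k=p_k^{V\setminus\{z\}}$. Splitting at $\tau_z$ and using Jensen's inequality,
\[
p_k(u,v)^2\le2q_k(u,v)^2+2\sum_{s\le k}P_u(\tau_z=s)\,p_{k-s}(z,v)^2.
\]
The last term contributes at most $C\Phi^N(z)$ to $\Phi^N(u)$. It remains to show that
\[
\sum_{k\ge0}\sum_{v}\frac{q_k(u,v)^2}{1+h(v)}\le C,
\]
where $v$ ranges over the tooth at $z$. By~\eqref{eq:resistance}, the heights $h(v)\ge h_0/2$ contribute at most $(2/h_0)\sum_kq_{2k}(u,u)=2$. Suppose that $h(v)<h_0/2$. Symmetry and unimodality of the binomial law give $P(S_k-S_0=s)\le1/(|s|+1)$, so $q_k(u,v)\le4/h_0$ by~\eqref{eq:fold}. Also $\sum_kq_k(u,v)\le\sum_kq_k(v,v)=h(v)$. Each such $v$ therefore contributes at most $4/h_0$, and there are at most $h_0$ of them.
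\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $\gamma>2$, then $\Lambda$ is bounded, and the claim follows from~\eqref{eq:regular}, Proposition~\ref{prop:block} and~\eqref{eq:criterion}. If $\gamma\le2$, then $\Lambda(N)\to\infty$. The times $k<m$ contribute at most $m$ to $\Phi^N(0)$, so~\eqref{eq:sandwich} and Lemmas~\ref{lem:reg-lower} and~\ref{lem:reg-upper} give
\[
P_{0,0}(\Col_m)\ge\lim_{N\to\infty}\frac{c\Lambda(N)-m}{C\Lambda(N)}=\frac cC\qquad\text{for all }m.
\]
Infinitely many collisions thus occur with positive probability, and hence almost surely by the zero-one law.
\end{proof}

\section{Triple collisions on random combs}\label{sec:triple}

We finish by reproving the result of~\cite[Section~5]{DNNS}.

\begin{thm}\label{thm:triple}
If $H$ is i.i.d.\ and satisfies~\eqref{eq:tail}, then $\Comb(\Z,H)$ has the finite triple collision property $\bP$-a.s.
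\end{thm}

We apply~\eqref{eq:criterion} with $j=3$ and $w(v)=1/\log(2+h(v))$. The logarithmic number of triple collisions in a tooth, which motivates this weight, appears in~\cite{CD}. The idea of splitting at an intermediate height when $\gamma=1$ is taken from~\cite{DNNS}.

\begin{lem}
For this weight and every profile, $\inf_V\Phi>0$.
\end{lem}

\begin{proof}
On the backbone the term $k=0$ suffices. Let $u=(x,h)$ and $1\le k\le h$. Under $P_u$ we have $k\le\tau_x$ and $h(X_k)\le2h$. By~\eqref{eq:fold} and Chebyshev's inequality, with probability at least $3/4$ the vertex $X_k$ is one of the at most $5\sqrt k$ vertices of the tooth within distance $2\sqrt k$ of $u$. H\"older's inequality gives $\sum_vP_u(X_k=v)^3\ge c/k$. Hence $\Phi(u)\ge c\log(1+h)/\log(2+2h)\ge c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We must show that $\Phi(0)<\infty$ $\bP$-a.s. For any $v\in V$, the bound~\eqref{eq:mass} and Lemma~\ref{lem:basic}(a) give $n\ge\sum_{i\ge0}(g_n(v,v)-i)_+\ge g_n(v,v)^2/2$. So $p_k(0,v)\le C/\sqrt n$ for $k\ge n$, by Lemma~\ref{lem:basic}(d). If the origin is $(n,\ell)$-good and $K\ge0$, then~\eqref{eq:upper} yields
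\begin{equation}\label{eq:high}
\sum_{k=n}^{2n-1}\sum_{v:\,h(v)\ge K}w(v)p_k(0,v)^3\le\frac C{\sqrt n\log(2+K)}\sum_{k=n}^{2n-1}p_{2k}(0,0)\le\frac{C\ell}{\sqrt n\log(2+K)}.
\end{equation}

\textbf{Case 1:} $\gamma<1$. Take $K=0$ and $\ell=\lceil n^\beta\rceil$, with $\beta<1/2$ as in Lemma~\ref{lem:env}. Then~\eqref{eq:high} is summable over $n=2^i$, as required.

\textbf{Case 2:} $\gamma=1$. Now $\bE[\Vol(\{0\},r)]$ is of order $\log r$ for $r\ge2$. Take $K=\exp(\log^{2/3}n)$ and $\ell=\lceil a\sqrt{n/\log n}\,\rceil$, with $a>0$ to be chosen. Apply~\eqref{eq:chernoff} with $b=2n^{1/4}$ and the Borel--Cantelli lemma. Almost surely, for all large $n$, every interval $I\subseteq\llbracket-4n,4n\rrbracket$ of $\ell$ sites satisfies
\[
\Vol(I,n^{1/4})\ge c\,\ell\log n\qquad\text{and}\qquad\Vol(I,K)\le C\ell\log K,
\]
with $c$ independent of $a$. Fix $a$ with $ca^2\ge1$. Then the origin is $(n,\ell)$-good, and~\eqref{eq:high} is at most $C\log^{-7/6}n$.

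At heights below $K\le\ell$, we have $p_k(0,v)\le C\ell/n$ for $n\le k<2n$, by~\eqref{eq:upper}. We use this for two factors and~\eqref{eq:mass} for the third. Grouping the teeth into the intervals $\pm[i\ell,(i+1)\ell)$, $0\le i\le 2n/\ell$, and using Lemma~\ref{lem:basic}(b) and~\eqref{eq:grid}, we obtain
\[
\sum_{k=n}^{2n-1}\sum_{v:\,h(v)<K}w(v)p_k(0,v)^3\le\frac{C\ell^2}{n^2}\,\ell\log K\sum_{|i|\le2n/\ell}g_n(0,i\ell)\le\frac{C\ell^4\log K}{n^2}\le C\log^{-4/3}n.
\]
Both bounds are summable over dyadic $n$, so $\Phi(0)<\infty$.
\end{proof}

\end{document}
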